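# One firefighter cannot contain a fire on the hexagonal lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Messinger's conjecture that one firefighter per round cannot contain a fire on the hexagonal lattice. More precisely, at least $(t+1)(t+2)/2$ vertices burn in the first $t$ rounds, and this is sharp for every $t$. We deduce that two firefighters per round cannot contain a fire on the triangular lattice, and that the surviving rate of the hexagonal lattice is exactly $2/3$. We also show that in Bressan's continuous blocking problem no barrier built at speed at most $\sqrt3$ confines the fire. The best previous bound was $1.6262\ldots$

## 1. Introduction

In Hartnell's firefighter problem, a fire starts at a vertex of a graph. In each round some vertices that are not burning are protected, and then the fire spreads to every unprotected neighbour of a burning vertex. Both states are permanent. The fire is *contained* if only finitely many vertices ever burn.

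Amir, Baldasso and Kozma [1] found the order of magnitude of the number of firefighters needed on Cayley graphs of polynomial growth. On planar lattices that order is constant, and the problem is to find the constant. Feldheim and Hod [7] showed that the threshold on the square lattice is $3/2$. We treat the hexagonal lattice $\mathbb H$ (degree 3) and the triangular lattice $\mathbb T$ (degree 6).

### Previous results

- Messinger [11] conjectured that one firefighter per round cannot contain a fire on $\mathbb H$. Gavenčiak, Kratochvíl and Prałat [10] made the same conjecture. They showed that one firefighter can save a proportion $2/3$ of $\mathbb H$, and can contain the fire if allowed two extra protections in total. Dean et al. [5] showed that a single extra protection suffices. A proof of the conjecture therefore cannot lose even an additive constant.
- Fogarty [9] claimed that two firefighters per round cannot contain a fire on $\mathbb T$, but the proof is flawed [10]. A remark in [7] says, without proof, that its method adapts to $\mathbb T$. The later papers [5, 6, 8, 10] list the problem as open.
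- For the critical average number of firefighters per round, Deutch, Feldheim and Hod [6] record the bounds $\frac12\le C(\mathbb H)\le1$ and $1\le C(\mathbb T)\le2$.
- In Bressan's continuous problem, defined in Section 6, the fire can be blocked if the construction speed $\lambda$ exceeds $2$, and cannot if $\lambda\le1$ [3]. Bressan conjectures that $2$ is the threshold. The lower bound was raised to $3/2$ by Schmidt [12] and to $1.6262\ldots$ by Bressan and Talamini [4].

### New results

Our main theorem allows unused firefighters to be saved for later rounds.

**Theorem 1.** *Let $o$ be a vertex of $\mathbb H$, and let $P_0\subseteq P_1\subseteq\cdots$ be vertex sets with $|P_t|\le t$. There are pairwise disjoint vertex sets $F_0,F_1,\dots$ with $|F_t|\ge t+1$ such that each vertex of $F_t$ is the end of a path $o=v_0,v_1,\dots,v_t$ with $v_s\notin P_s$ for all $s$.*

**Corollary 2.**

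1. *With one firefighter per round on $\mathbb H$, at least $(t+1)(t+2)/2$ vertices are burning after $t$ rounds. One strategy attains this bound for all $t$. In particular, Messinger's conjecture holds.*
2. *The surviving rate of $\mathbb H$, in the sense of [10], is $2/3$.*
3. *With two firefighters per round on $\mathbb T$, at least $(t+1)^2$ vertices are burning after $t$ rounds.*

*The lower bounds remain true if firefighters may be saved. Together with the known upper bounds, they give $C(\mathbb H)=1$ and $C(\mathbb T)=2$.*

**Theorem 3.** *In Bressan's problem, the fire cannot be blocked if $\lambda\le\sqrt3=1.7320\ldots$*

Bressan's conjecture remains open for $\sqrt3<\lambda\le2$.

### Method

The key idea of [1] is an induction on the inequality

$$\text{newly burning vertices}\ \ge\ \text{isoperimetric gain}-\text{all vertices protected so far}.$$

Our inequality (4) has a similar form and loses nothing. We apply (4) to a selected part of the fire, divided into six straight fronts. The isoperimetry is then one-dimensional: a nonempty front gains a vertex each time it spreads sideways. Dividing the fire into fronts on a circumscribed polygon is an idea of Feldheim and Hod [7], and counting along fronts goes back to Fogarty [9].

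The new ingredient is a *lagging front*. When a front is extinguished, we restart it inside the polygon, from the end of a neighbouring front. We do this so that no protected vertex is ever met twice. A geometric inequality (Lemma 7) and a potential function (Lemma 9) then show that the firefighter can never afford to have two fronts at an angle of $120^\circ$ empty when they are due to spread.

## 2. The spark process

Throughout, $[\,\cdot\,]$ is $1$ if the enclosed statement holds and $0$ otherwise, and $\equiv$ denotes congruence modulo 2. *Directions* are elements of $\mathbb Z/6$. The *neighbours* of a direction $i$ are $i\pm1$.

### Coordinates

Realise $\mathbb H$ as $\{x\in\mathbb Z^3:x_1+x_2+x_3\in\{0,1\}\}$, with edges between points at distance 1 and with $o=0$. The *parity* of $x$ is $\varepsilon(x)=x_1+x_2+x_3$. Put

$$(m_0,\dots,m_5)=(e_1,-e_3,e_2,-e_1,e_3,-e_2),\qquad u_i(x)=\langle x,m_i\rangle,\qquad c_i=[i\text{ is even}].$$

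The neighbours of $x$ are the points $x+m_i$ with $i\equiv\varepsilon(x)$. The move $m_i$ raises $u_i$ by 1, lowers $u_{i+3}=-u_i$ by 1, and fixes the other four functions. We have

$$u_{i-1}(x)+u_{i+1}(x)-u_i(x)+c_i=[i\equiv\varepsilon(x)].\tag{1}$$

So if $x,y$ have the same parity, the differences $\Delta_i=u_i(y)-u_i(x)$ satisfy

$$\Delta_i=\Delta_{i-1}+\Delta_{i+1}.\tag{2}$$

In particular, a vertex of given parity is determined by $u_i$ and either one of $u_{i\pm1}$.

### States

The state at time $t$ consists of:

- a finite set $F_t$ of vertices of parity $t$, called *sparks*;
- six integers $h_i(t)$, called *heights*, with $u_i\le h_i(t)$ on $F_t$;
- six *lagging fronts* $L_i(t)\subseteq F_t$.

On a nonempty $L_i$, the function $u_i$ is constant and less than $h_i$. Each nonempty $L_i$ has a *source*, which is one of the directions $i\pm1$. Define

$$R_i(t)=\{x\in F_t:u_i(x)=h_i(t)\},\qquad A_i(t)=R_i(t)\cup L_i(t).$$

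We call $A_i$ the *front* in direction $i$. Initially $F_0=\{0\}$, all heights are $0$, and all $L_i$ are empty.

### The step from $t$ to $t+1$

Direction $i$ *advances* at time $t$ if $i\equiv t$, and *spreads* otherwise. The directions instruct sparks to make moves. A spark $x$ that makes the move $m$ is the *parent* of the *child* $x+m$. A spark may make several different moves, but a move instructed twice is made only once.

**(a)** If $i$ advances, every spark of $A_i(t)$ makes the move $m_i$. The height $h_i$ increases by 1 if $t=0$ or $R_i(t-1)\ne\emptyset$. Heights change in no other way.

**(b)** If $i$ spreads and $R_i(t)\neq\emptyset$, name its neighbours $p,q$ in either order. Every spark of $R_i(t)$ makes the move $m_p$. The one with the largest $u_q$ also makes the move $m_q$.

**(c)** If $i$ spreads and $L_i(t)\ne\emptyset$, let $p$ be its source and $q$ the other neighbour of $i$. Every spark of $L_i(t)$ makes the move $m_p$. If $R_i(t)=\emptyset$, the one with the largest $u_q$ (equivalently, the smallest $u_p$) also makes the move $m_q$.

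The children are the sparks at time $t+1$. Those produced from $L_i(t)$ on the instructions of direction $i$ form the new $L_i$, with the same source. The exception is when they have reached the line $u_i=h_i(t+1)$. They then belong to $R_i$, and $L_i$ becomes empty.

**(d)** Suppose $i$ spreads and $A_i(t)=\emptyset$. Call a neighbour $p$ of $i$ *eligible* if $R_p(t)\ne\emptyset$ and $L_p(t)$ is not a nonempty lagging front with source $i$. Its *candidate* is the child $y+m_p$, where $y$ is the spark of $R_p(t)$ with the largest $u_i$. If there is an eligible $p$, choose one, preferring one whose candidate is not in $P_{t+1}$. Its candidate, called the *seed*, forms a new lagging front $L_i$ with source $p$. If there is no eligible neighbour, we call $i$ *blocked* at time $t$.

**(e)** Finally, the sparks in $P_{t+1}$ are *deleted*, one at a time, in any order.

A superscript $+$, as in $A_i^+(t+1)$, refers to the state before the deletions. By construction, each spark of $F_t$ is the end of a path as in Theorem 1.

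### First observations

**(O1)** *If $i$ advances at time $t\ge1$ and $R_i^+(t)\ne\emptyset$, then $R_i(t-1)\ne\emptyset$, and so $h_i(t+1)=h_i(t)+1$.* Indeed, the preceding step changed neither $h_i$ nor any $u_i$ upwards. By induction, this also shows that $u_i\le h_i$ on all sparks.

**(O2)** A child produced on the instruction of direction $i$ lies in $A_i^+$. Hence every spark belongs to a front, and every undeleted spark makes at least one move.

**(O3)** Let $L_i$ have source $p$. Its seed, and the descendants of the seed under the alternating moves $m_i,m_p,m_i,\dots$, are called its *leader*. Its other sparks are *followers*. By (O1), a leader and its parent both lie in $R_p$ at their respective times. The number of followers increases only through the extra move in (c), and then by one.

Define $n_i=h_{i-1}+h_{i+1}-h_i+c_i$. By (1), each $x\in R_i$ at time $t$ satisfies

$$\bigl(h_{i-1}-u_{i-1}(x)\bigr)+\bigl(h_{i+1}-u_{i+1}(x)\bigr)=n_i-[i\equiv t].\tag{3}$$

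**(O4)** *Always $n_i\ge0$, and $n_i(t)\ge1$ for $t\ge2$.* At times $0,1,2$, the values are $1,0,2$ for even $i$ and $0,2,1$ for odd $i$. Afterwards, $n_i$ can drop in the step from $t$ to $t+1$ only by 1, and only if $i$ advances and $R_i(t-1)\ne\emptyset$. In that case a spark of $R_i(t-1)$ made both moves $m_{i\pm1}$, so (1) gives $n_i(t)\ge2$.

## 3. Sparks never collide

The statements in this section hold before, during and after the deletions.

**Lemma 4.** *Let $x\in L_i$, with source $p$. Let $q$ be the other neighbour of $i$, and $r$ the other neighbour of $p$.*

1. *Every spark $y$ at the same time with $u_i(y)>u_i(x)$ has $u_p(y)<u_p(x)$.*
2. *No such $y$ lies in $A_p\cup A_r$.*
3. *We have $h_p-u_p(x)<n_i$ and $x\notin R_q$.*

*Proof.* Parts 1 and 2 involve only differences, so we may label $(q,i,p,r)=(5,0,1,2)$.

First we show that part 1, for all lagging fronts at a given time, implies part 2 at that time. By part 1 and (2), each of $u_1,u_2,u_3$ is larger at $x$ than at $y$. So $y\notin R_1\cup R_2$. Part 1, applied to $y$, excludes $y\in L_2$. It also excludes $y\in L_1$ unless $L_1$ has source $0$. But the eligibility rule prevents $L_0$ with source 1 and $L_1$ with source 0 from coexisting, since they cannot be created in the same step.

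We prove part 1 by induction on time. A seed has the largest possible $u_1$, and it has the largest $u_0$ among the children with that value of $u_1$. So part 1 holds for seeds.

Now let $x'$ be the child of $x\in L_0$ in the continuing front $L_0$. Let $y'$ be a child of $y$, with $u_0(y')>u_0(x')$. No move available in this step raises $u_0$ more than the move from $x$ to $x'$. Thus $u_0(y)>u_0(x)$, and so $u_1(y)<u_1(x)\le u_1(x')$. We are done unless $y'=y+m_1$. In that case $y\in A_0\cup A_1\cup A_2$, so part 2 gives $y\in R_0$. By (c), $x'=x+m_1$, and again $u_1(y')<u_1(x')$.

The inequality in part 3 says that $u_p(x)>h_i-h_q-c_i$. A seed created in the step from $s$ to $s+1$ has $u_p=h_p(s)+1$, so it satisfies this because $n_i(s)\ge0$. Each later increase of $h_i$ is immediately preceded by a spreading step with $R_i\ne\emptyset$. That step comes after the seeding step, and it raises $u_p$ throughout $L_i$. Hence the inequality persists. Together with $u_i(x)<h_i$ and (1), it gives $u_q(x)<h_q$. ∎

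**Lemma 5.** *No vertex is produced twice, either in the same step or in different steps. The origin is never produced.*

*Proof.* Suppose two different sparks have the same child in one step. After relabelling, $x+m_0=y+m_2$. Then $u_0$ and $u_5$ are larger at $y$ than at $x$, while $u_1$ and $u_4$ agree. By the definition of $R_i$ and Lemma 4(1), $x\notin A_0\cup A_5$. So direction 1 instructed the move of $x$. Symmetrically, it instructed the move of $y$.

Since $u_1(x)=u_1(y)$, both sparks lie in $R_1$ or both lie in $L_1$. By (b) and (c), either $x$ maximises $u_0$ on this set or $y$ maximises $u_2$ on it. Both are false.

Next suppose that a child $x$ at time $t$, produced on the instruction of direction $i$, was also a spark (possibly deleted) at a time $s<t$. By parity, $s\equiv t$ and $s\le t-2$. There are three cases.

- *The parent is in $R_i$ and $i$ advanced.* Then $u_i(x)>h_i(t-1)\ge h_i(s)$, which is impossible.
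- *The parent is in $R_i$ and $i$ spread.* Then $s\equiv i$ and $u_i(x)=h_i(t)\ge h_i(s)$, so $x\in R_i^+(s)$. By (O1), or by (a) if $s=0$, we get $h_i(t)\ge h_i(s+1)>u_i(x)$, a contradiction.
- *The parent is in $L_i$.* Let $p$ be its source, and let $s_0$ be the time of its seed. If $s<s_0$, then $u_p(x)\ge h_p(s_0)>h_p(s)$, which is impossible. If $s\ge s_0$, the ancestor $x'\in L_i(s)$ of $x$ has $u_i(x')<u_i(x)$ and $u_p(x')\le u_p(x)$. This contradicts Lemma 4(1) at time $s$. ∎

**Lemma 6.** *At every time $t\ge1$:*

1. *Each spark of $A_i$ was produced by one of the moves $m_{i-1},m_i,m_{i+1}$. In particular, the three spreading fronts are pairwise disjoint.*
2. *If $L_i$ has source $p$ and $x\in L_i\setminus R_p$, then $x$ lies in no other lagging front, and in none of $A_{i-1},A_{i+1},A_{i+3}$.*

*Proof.* Part 1 is clear for $L_i$. A spark of $R_i$ cannot come from $m_{i+3}$, since its parent would have $u_i>h_i$. If it came from $m_{i\pm2}$, then $i$ advanced and the parent was in $R_i$. So $h_i$ increased while $u_i$ did not, a contradiction. If $i$ spreads at time $t$, then $m_i$ is the only one of the three listed moves that was available in the preceding step. This gives disjointness.

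For part 2, we prove the following claim by induction: if $x\in L_i\cap L_{i'}$ with $i\ne i'$, then one of these fronts has just been created, they have the same source $p$, and $x\in R_p$.

If neither front is new, the parent of $x$ lay in both. By induction, $i'=i\pm2$, and one of them had just been created at that time. So both directions then advanced, by different moves, contradicting Lemma 5.

We may therefore assume that $L_{i'}$ is new, with source $p$. Then $x=w+m_p$ with $w\in R_p$, and $x\in R_p$. If $L_i$ is also new, its source is $p$ as well. Otherwise $w\in L_i$ and $p\in\{i-1,i,i+1\}$. Since $L_i\cap R_i=\emptyset$, Lemma 4(3) shows that $p$ is the source of $L_i$. This proves the claim.

Part 2 follows from the claim, Lemma 4(3) and part 1. ∎

Let $b_t$ be the number of deletions up to and including time $t$. By Lemma 5,

$$b_t\le|P_t|\le t.$$

Let $g_i(t)$ be the number of times $s<t$ at which $i$ spreads and $A_i(s)\ne\emptyset$. The first step produces three sparks. In each later step every spark makes a move, and every nonempty spreading front contains a spark that makes two. These fronts are disjoint, and the children are distinct. Hence, for $t\ge1$,

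$$|F_t|\ \ge\ \sum_i g_i(t)-b_t.\tag{4}$$

The same holds partway through the deletions at time $t$, if $b_t$ is replaced by the number of deletions made so far.

## 4. The cost of an empty front

We will prove the following two statements for every $t$.

- $(\mathrm E_t)$: At most one of the three spreading fronts is empty at time $t$.
- $(\mathrm N_t)$: If $j$ spreads and $A_j(t)=\emptyset$, then $R_{j-1}(t)\cup R_{j+1}(t)\ne\emptyset$.

Both are trivial for $t=0$.

For a nonempty lagging front $L_i$ with source $p$, call an integer $r$ a *vacancy* if $\min_{L_i}u_p\le r<h_p$ and no spark of $L_i$ has $u_p=r$. Let $\rho_i$ be the number of vacancies, with $\rho_i=0$ if $L_i$ is empty.

**Lemma 7.** *Let $t\ge3$, and assume $(\mathrm E_s)$ and $(\mathrm N_s)$ for $s\le t-2$. Consider the state at time $t$ after any subset of that time's deletions, and let $b$ be the total number of deletions so far. Suppose that $j$ spreads, and that $A_j$ is empty now or was empty at time $t-2$. Then*

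$$b+|R_{j-1}\cup R_{j+1}|\ \ge\ t+a_j+\pi_{j-1}+\pi_{j+1}+\rho_{j-2}+\rho_{j+2},$$

*where $a_i=[A_i(t-2)\ne\emptyset]$ and $\pi_k=[R_k(t-1)\ne\emptyset]$.*

*Proof.* Let $F$ be the current set of sparks. Let $K=\{j-1,j+1,j+3\}$ be the set of advancing directions, and put $H=\sum_{k\in K}h_k$. For $k\in K$, let $\ell_k$ count the times $s<t$ at which $k$ spreads and $R_k(s)=\emptyset\ne L_k(s)$.

*Lower bound on $|F|$.* By (a),

$$g_k(t)=h_k-c_k+\pi_k+\ell_k\qquad(k\in K).$$

The other three directions spread at times $t-2,t-4,\dots$. By $(\mathrm E_s)$, each such time $s\le t-4$ contributes at least 2 to $\sum g_i$, and $s=0$ contributes 3. In total these times contribute at least $t-3$ for odd $t$ and $t-1$ for even $t$, that is, at least $t-1-2c_j$. Since $c_k=1-c_j$ for $k\in K$, (4) gives

$$b+|F|\ \ge\ t+(H-4+c_j)+a_j+a_{j-2}+a_{j+2}+\sum_{k\in K}(\pi_k+\ell_k).\tag{5}$$

*Upper bound on $|F|$.* For each spreading direction $i$, obtain $M_i$ from $A_i$ by removing, for all $k\in K$, the sparks of $R_k$ and the followers of $L_k$. By (O2) and (O3), every spark lies in some $R_k$ with $k\in K$, is a follower of some $L_k$ with $k\in K$, or lies in some $M_i$. There are at most $\sum\ell_k$ such followers. By (3), (O1) and (O4),

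$$|R_{j+3}|\le n_{j+3}-1+\pi_{j+3}.\tag{6}$$

Suppose $i$ spreads and $a_i=0$. We claim that $M_i=\emptyset$, $\rho_i=0$ and $n_i\ge2$.

By (O1), $R_i(t-1)=\emptyset$. So $A_i(t-1)$ contains at most a seed. The child of that seed under $m_i$ lies in $R_p$, where $p$ is its source. Hence $\rho_i=0$. By Lemma 6(1), any other $x\in A_i$ was produced by $m_i$ on the instruction of some $k=i\pm1$, so $x\in A_k$. It is not the leader of $L_k$: otherwise disjointness of the spreading fronts would force the source to be $i$, and the parent of $x$ would lie in $R_i(t-1)$. Thus $M_i=\emptyset$.

Finally, $h_i(t)=h_i(t-2)$, while by $(\mathrm N_{t-2})$ a neighbouring height has increased. By (O4), $n_i(t)\ge2$ if $t\ge4$. If $t=3$, then $n_i(3)=n_i(2)=2$. This proves the claim.

In particular, $M_j=\emptyset$ under either hypothesis on $A_j$. Next we show that

$$|M_i|\le n_i-2+a_i-\rho_i\qquad(i=j\pm2).\tag{7}$$

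For $a_i=0$ this follows from the claim. For $a_i=1$, let $p$ be the source of $L_i$, or either neighbour if $L_i$ is empty. By Lemma 4(1), every value of $u_p$ on $R_i$ is smaller than every value on $L_i$. So $h_p-u_p$ is injective on $A_i$. By (3) and Lemma 4(3), it maps $M_i$ into $\{1,\dots,n_i-1\}$. Each vacancy $r$ gives a value $h_p-r$ in this range that is not attained. This proves (7).

By definition, $n_{j-2}+n_{j+2}+n_{j+3}=H+1+c_j$. Adding (6), (7) and the bound on followers gives

$$|F|-|R_{j-1}\cup R_{j+1}|\le(H-4+c_j)+a_{j-2}+a_{j+2}+\pi_{j+3}+\sum_{k\in K}\ell_k-\rho_{j-2}-\rho_{j+2}.$$

Subtracting this from (5) proves the lemma. ∎

**Lemma 8.** *If $(\mathrm E_s)$ and $(\mathrm N_s)$ hold for $s\le t-2$, then $(\mathrm N_t)$ holds.*

*Proof.* For $t=1$, an empty $A_j$ means that the vertex $m_j$ was deleted. The vertices $m_{j\pm2}$ then survive and lie in $R_{j\pm1}(1)$.

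For $t=2$, each of the vertices $m_{j\pm1}$ was either deleted at time 1 or has two children in $R^+_{j\pm1}(2)$. At most one was deleted at time 1. Emptying both sets would therefore take at least three deletions, but $b_2\le2$.

Let $t\ge3$, and suppose that $A_j(t)$ and both $R_{j\pm1}(t)$ are empty. Lemma 7 and $b_t\le t$ give $a_j=\pi_{j-1}=\pi_{j+1}=0$. By (O1), both $R^+_{j\pm1}(t)$ are empty. Since $a_j=0$, Lemma 7 also applies before any deletion at time $t$. It gives $b_{t-1}\ge t$, a contradiction. ∎

## 5. Two spreading fronts cannot both be empty

Fix a direction $j$. Call a lagging front *relevant* if its source is $j-1$ or $j+1$. Define

$$\Psi=b+|A_{j-1}|+|A_{j+1}|-\sum_{L_l\text{ relevant}}\rho_l,$$

where $b$ is the number of deletions so far. Write $\Psi_t$ for its value after all deletions at time $t$. We need two monotonicity properties.

**(P1)** *Deleting a spark outside $A_{j-1}\cap A_{j+1}$ does not decrease $\Psi$.*

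The deletion raises $b$ by 1. Suppose the spark lies in $L_l\setminus R_p$ for a relevant $L_l$ with source $p$. By Lemma 6(2), the only other term affected is $\rho_l$, which rises by at most 1. Otherwise, no relevant $\rho_l$ rises, and $|A_{j-1}|+|A_{j+1}|$ falls by at most 1.

In the first case, if the spark is the last one of $L_l$, then $\rho_l$ becomes 0, so $\Psi$ increases by at least 1.

**(P2)** *A full step in which $j\pm1$ advance does not decrease $\Psi$.*

Before the deletions, neither $|A_{j\pm1}|$ decreases, and a new lagging front has no vacancies. In a continuing relevant front $L_l$ with source $p$, all values of $u_p$ rise by 1, and an extra spark may appear immediately below the new minimum. If $h_p$ rises too, $\rho_l$ is unchanged. If $h_p$ does not rise, then $R_p$ was empty, and one of the following happens:

- $h_p-1$ was a vacancy, and $\rho_l$ falls by 1;
- $h_p-1$ was occupied, $\rho_l$ is unchanged, and a child enters $R_p$.

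After these moves, $A_{j-1}$ and $A_{j+1}$ are disjoint by Lemma 6(1). So (P1) applies to all the deletions.

**Lemma 9.** *Let $t\ge1$ and $t\equiv j$. Assume $(\mathrm E_s)$ and $(\mathrm N_s)$ for $s\le t$. If $\Psi_t\ge t+1$, then $\Psi_{t+2}\ge t+3$.*

*Proof.* The directions $j\pm1$ spread at time $t$.

*Case 1: no spark of $A^+_{j-1}(t+1)\cap A^+_{j+1}(t+1)$ is deleted.*

In the step from $t$ to $t+1$, before the deletions, each relevant front keeps its vacancies or disappears, and no relevant front is created. For each $i=j\pm1$ that is not blocked, $|A_i|$ increases by at least 1, through an extra move or a seed. By (P1) and (P2), $\Psi$ does not decrease from then until time $t+2$. This finishes the proof unless some $i=j\pm1$ is blocked.

By $(\mathrm E_t)$ there is at most one such $i$, and we need one further gain. By $(\mathrm N_t)$, a neighbour $l$ of $i$ has $R_l(t)\ne\emptyset$. Since $l$ is not eligible, $L_l(t)$ is nonempty and has source $i$. It is still lagging after its advance, because $h_l$ also rises. Moreover, $A_i^+(t+1)=\emptyset$.

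If all of $L_l$ is deleted at time $t+1$, the last deletion increases $\Psi$, as noted in (P1). Otherwise consider the next step. Since $R_i(t)=\emptyset$, the height $h_i$ does not rise. By the two alternatives in (P2), either $\rho_l$ falls or the empty front $A_i$ gains a spark. In each case we obtain the required gain.

*Case 2: a spark $z\in A^+_{j-1}(t+1)\cap A^+_{j+1}(t+1)$ is deleted.*

By Lemma 6(1), $z=y+m_j$ for some $y\in F_t$. For a spreading direction $i$, every spark of $A_i^+(t+1)$ other than a new seed of $L_i$ has its parent in $A_i(t)$. But $A_{j-1}(t)$ and $A_{j+1}(t)$ are disjoint. So, by symmetry, we may assume that $A_{j-1}(t)=\emptyset$ and that $z$ is the seed of $L_{j-1}$, with source $j$. Then $A^+_{j-1}(t+1)=\{z\}$, and $(\mathrm E_t)$ gives $y\in A_{j+1}(t)$.

This cannot happen for $t=1$. Indeed, both neighbours of the empty direction are then eligible, and their candidates differ. One vertex of $P_2$ was deleted at time 1, so at most one candidate lies in $P_2$. Rule (d) chooses a candidate outside $P_2$. Hence $t\ge2$.

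We claim that $A_j(t)=\{y\}$. The spark $y$ maximises $u_{j-1}$ on $R_j(t)$. By (2), any other spark of $R_j(t)$ would have the same $u_j$, and larger $u_{j+1}$ and $u_{j+2}$. Since $y\in A_{j+1}(t)$, this contradicts the definition of $R_{j+1}$ or Lemma 4(1). A nonempty $L_j(t)$ cannot have source $j-1$, because $j$ was eligible. It cannot have source $j+1$ either, by Lemma 4(2) applied to $y$. This proves the claim.

Thus $A_j^+(t+1)=\{z\}$. Delete $z$ first, so that $A_j$ becomes empty, and apply Lemma 7 at time $t+1$. By (O1), $A_j(t-1)\ne\emptyset$, so

$$b+|R_{j-1}\cup R_{j+1}|-\rho_{j-2}-\rho_{j+2}\ \ge\ t+2+[R_{j+1}(t)\ne\emptyset].$$

If $R_{j+1}(t)=\emptyset$, then $y\in L_{j+1}(t)$ and the extra move in (c) was made. So $L_{j+1}$ still contains a spark after $z$ is deleted. In either case, since $\rho_j=0$, we now have $\Psi\ge t+3$. By (P1) and (P2), the remaining deletions and the next step preserve this bound. ∎

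### Proof of Theorem 1

We prove by induction that $(\mathrm E_t)$ and $(\mathrm N_t)$ hold, and that

$$\Psi_t\ge t+1\qquad\text{for every }t\ge1\text{ and every }j\equiv t.\tag{8}$$

There are no lagging fronts at time 1. For odd $j$, the sets $A^+_{j\pm1}(1)$ are disjoint singletons, so $\Psi_1=2$. For even $j$, they have two elements each. There is at most one deletion at time 1, and it lowers $\Psi$ by at most 1. So $\Psi_1\ge3$, and $\Psi_2\ge3$ by (P2). This proves (8) for $t=1,2$.

For $t\ge3$, (8) follows from the induction hypothesis and Lemma 9. Lemma 8 gives $(\mathrm N_t)$. Any two directions that spread at time $t$ have the form $j\pm1$ with $j\equiv t$. If both their fronts were empty, we would have $\Psi_t\le b_t\le t$, contradicting (8). So $(\mathrm E_t)$ holds, and the induction is complete.

Now (4) gives, for $t\ge1$,

$$|F_t|\ge3+2(t-1)-t=t+1.$$

The sets $F_t$ are disjoint by Lemma 5. ∎

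### Proof of Corollary 2

Let $P_t$ be the set of vertices protected in the first $t$ rounds. Every vertex of $F_0\cup\dots\cup F_t$ is burning after round $t$. This gives the lower bound in part 1.

For equality we use the wedge strategy of [10]. For $k\ge0$, protect $(1,-k,k)$ in round $2k+1$ and $(-k,k+1,-1)$ in round $2k+2$. Each of these vertices has $\ell^1$-norm equal to its round number, so the moves are legal. They form the outer boundary of the wedge $\{x_1\le0,\ x_3\ge0\}$, which has exactly $s+1$ vertices of $\ell^1$-norm $s$. So at most $(t+1)(t+2)/2$ vertices burn by round $t$.

The surviving rate is the supremum, over strategies, of the lower limiting proportion of never-burning vertices in balls about $o$. The ball of radius $t$ has $1+3t(t+1)/2$ vertices, and it contains all vertices burning after round $t$. Part 1 therefore bounds the rate by $2/3$, and the wedge strategy attains this.

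For part 3 we use the relation between the two lattices noted in [10]. The even vertices of $\mathbb H$, joined when at distance 2, form $\mathbb T$. Given increasing sets $Q_n\subseteq\mathbb T$ with $|Q_n|\le2n$, apply Theorem 1 with $P_t=Q_{\lfloor t/2\rfloor}$. The sets $F_0,F_2,\dots,F_{2n}$ give the following statement, which implies part 3.

**(T)** *At least $(n+1)^2$ vertices of $\mathbb T$ are ends of paths $o=w_0,\dots,w_l$ with $l\le n$ and $w_s\notin Q_s$ for all $s$.* ∎

## 6. Bressan's blocking problem

We use the formulation of [3, 4]. The fire starts on a nonempty bounded open set $U\subset\mathbb R^2$. A strategy with speed $\lambda$ is an increasing family of rectifiable sets $\gamma(t)$ with $\mathcal H^1(\gamma(t))\le\lambda t$. A point *burns* if it is the end of a 1-Lipschitz path $x:[0,t]\to\mathbb R^2$ with $x(0)\in U$ and $x(s)\notin\gamma(s)$ for all $s$. The strategy *blocks* the fire if the set of points that burn is bounded.

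Embed $\mathbb T$ in the plane with straight edges of length $\delta$. A vertex set *covers* a set of edges if it contains an endpoint of each.

**Lemma 10.** *The edges that meet a rectifiable curve of length $L$ can be covered by at most $2L/(\sqrt3\,\delta)+1$ vertices.*

*Proof.* Put $d=\sqrt3\,\delta/2$. Let $S(v)$ be the open hexagon formed by the six triangles at $v$. Every edge that meets $S(v)$ is incident with $v$.

We claim that a curve of length less than $d$ that starts on an edge $vw$ stays in $S(v)$ or stays in $S(w)$. Let $a,b,c$ be the barycentric coordinates of a lattice triangle $vww'$, extended to the plane. Each is $(1/d)$-Lipschitz, and

$$S(v)=\{|1-a|,|b|,|c|<1\},\qquad S(w)=\{|a|,|1-b|,|c|<1\}.$$

Initially $c=0$ and $a,b\in[0,1]$. Suppose the curve first fails to be in $S(v)$ at $X$, and first fails to be in $S(w)$ at $Y$. By symmetry, assume that $X$ comes no later than $Y$. Each coordinate varies by less than 1 along the curve. So $a(X)=0$ or $b(X)=1$, and $b(Y)=0$ or $a(Y)=1$. For the same reason, the two conditions must involve different coordinates.

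This leaves $a(X)=b(Y)=0$ or $b(X)=a(Y)=1$. In both cases $a+b+c=1$ gives $|X-Y|\ge d(1-|c(X)|)$. The starting point is at distance at least $d|c(X)|$ from $X$. So the curve has length at least $d$, which proves the claim.

Now follow the given curve from its first point on an edge. Select the endpoint of that edge whose hexagon the curve leaves last. Repeat from the exit point, which again lies on an edge. The selected vertices cover all the edges met, and each selection except the last uses length at least $d$. ∎

### Proof of Theorem 3

Let $\lambda\le\sqrt3$, and let $U$ contain a disc of radius $2r$. Fix $T>0$ and a small $\eta>0$. Put $\tau_m=mr/4$ for $0\le m\le M$, where $\tau_M\ge T+r$.

A rectifiable set is contained, up to an $\mathcal H^1$-null set, in countably many $C^1$ curves [2]. Apply this, and regularity of length measure on those curves, to $\gamma(0)$ and to the sets $\gamma(\tau_m)\setminus\gamma(\tau_{m-1})$. We obtain a finite number $N$ of rectifiable curves and a set $Z$ with $\mathcal H^1(Z)<\eta$, with the following property. Each $\gamma(\tau_m)$ lies in the union of $Z$ and a subfamily of these curves of total length at most $\lambda\tau_m+\eta$, and the subfamilies increase with $m$.

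Let $\delta$ be small, and translate the lattice uniformly at random. A disc of diameter $s<\delta$ meets $O(s/\delta)$ edges in expectation. Covering $Z$ by such discs shows that, for some translate, $Z$ meets $O(\eta/\delta)$ edges. Fix such a translate. By Lemma 10, there are increasing vertex sets $C_m$ covering the edges that meet $\gamma(\tau_m)$, with

$$|C_m|\le\frac{2\tau_m+K\eta}{\delta}+N,$$

where $K$ is an absolute constant. We take $\eta\le r/(2K)$.

Let $o$ be a lattice vertex within $\delta$ of the centre of the disc, and put $k=\lfloor r/\delta\rfloor$. Set $Q_n=\emptyset$ for $n<k$. For $k\le n\le k+T/\delta$, set $Q_n=C_m$, where $m$ is least with $\tau_m\ge(n-k+1)\delta$. Keep $Q_n$ constant afterwards. For $n\ge k$ and small enough $\delta$,

$$|Q_n|\le2(n-k+1)+r/\delta+N\le2n.$$

So (T) applies. Consider one of its paths $w_0,\dots,w_l$ with $l\le k+T/\delta$. If $l\le k$, then $w_l\in U$. If $l>k$, start at $w_k\in U$ and follow the path at unit speed. The edge $w_sw_{s+1}$ is traversed by time $(s-k+1)\delta$. Neither of its endpoints lies in $Q_s$, so it misses $\gamma((s-k+1)\delta)$. Hence $w_l$ burns.

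Thus at least $(T/\delta)^2$ lattice vertices burn or lie in $U$. If the fire were blocked, all of them would lie in a fixed disc, of radius $D$ say. Such a disc contains $O(D^2/\delta^2)$ lattice vertices for small $\delta$. Since $T$ is arbitrary, this is a contradiction. ∎
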